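# Self-interpretations of Presburger arithmetic with parameters: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov and Zapryagaev proved that every model of Presburger arithmetic interpreted in $(\mathbb N,+)$ is definably isomorphic to $(\mathbb N,+)$. We classify the models of Presburger arithmetic interpreted in an arbitrary model, with arbitrary parameters and in any dimension. They are exactly the positional numeration systems with finitely many digits, and we determine when two of them are definably isomorphic. Rigidity persists in dimension one over every model, and fails in every higher dimension over every nonstandard model. We also describe all interpretable ordered abelian groups and prove that Presburger arithmetic is solid.

## 1. Introduction

Let $\mathrm{PrA}=\mathrm{Th}(\mathbb N,+)$. Its models are the nonnegative parts of *$\mathbb Z$-groups*, the models of $\mathrm{Th}(\mathbb Z,+,<)$. Passing between the two preserves interpretations, dimension and definable isomorphism, so we work with $\mathbb Z$-groups. Throughout, $M$ is a $\mathbb Z$-group, *definable* means definable in $M$ with parameters, and ordered groups are abelian and linearly ordered.

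### Previous results

Zoethout [9] showed that a model of PrA interpreted one-dimensionally in $(\mathbb N,+)$ is standard. Zapryagaev and Pakhomov [8] showed that the isomorphism is definable. They also proved standardness in all dimensions. The best result so far is their subsequent solution of Visser's conjecture.

> **Theorem** (Pakhomov–Zapryagaev [6]). Every model of PrA interpreted in $(\mathbb N,+)$, in any dimension, is definably isomorphic to $(\mathbb N,+)$.

Since PrA is complete, this settles parameter-free interpretations in every model. Engler and Zayton [4] call this property *rigidity* and remark that the theorem also allows parameters. This holds for parameters from the standard model, which are all definable. We show that it fails for nonstandard parameters, and determine what replaces it.

Two kinds of structure theorem are known over nonstandard models.

- Definable linear orders embed definably in lexicographic powers of $M$ (Pakhomov–Zapryagaev [7]).
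- Definable groups are abelian-by-finite (Onshuus–Vicaría [5]). Up to finite index, they are quotients of products of convex subgroups of $M$ by lattices ([5] for bounded groups, Acosta López [1] in general).

The groups below are lattice quotients of this kind. Our results take the order into account and involve no passage to a finite-index subgroup. The proofs do not use any of the theorems just quoted.

### Numeration models

In an ordered group, write

- $x\preceq y$ if $|x|\le K|y|$ for some $K\in\mathbb N$;
- $x\asymp y$ if $x\preceq y\preceq x$;
- $x\ll y$ if $K|x|<|y|$ for all $K\in\mathbb N$.

For $b\in M$, put $O(b)=\{x\in M:x\preceq b\}$. We also use a symbol $\infty$, strictly above all of $M$ in the preorder $\preceq$, and put $O(\infty)=M$.

Fix an ordered ring $R\equiv(\mathbb Z,+,\cdot,<)$ such that $M$ is an elementary substructure of $(R,+,<)$. Any sufficiently saturated $R$ contains such a copy of $M$. The theorems hold for every choice of $R$.

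A *scale of length $n\ge1$* is a sequence $u=(u_1,\dots,u_n)$ in $R$ with
$$u_1=1,\qquad u_{i+1}=b_iu_i+\sum_{j<i}a_{ij}u_j\quad(1\le i<n),$$
where $b_i\in M$ is positive and nonstandard, and $a_{ij}\in O(b_j)$. Put $b_n=\infty$ and call $b_1,\dots,b_n$ the *radices*. The *numeration model* of $u$ is the ordered subgroup
$$M\langle u\rangle=O(b_1)u_1+\dots+O(b_{n-1})u_{n-1}+Mu_n\ \subseteq R.$$
We identify each element with its string of digits in the greedy expansion with respect to $u$. This makes $M\langle u\rangle$ a structure definable in $M$, although multiplication is not definable there (Lemma 7).

For example, $M\langle1\rangle=M$. The model $M\langle1,a\rangle$ is $M\times[0,a)$, with two-digit addition in base $a$.

### New results

**Theorem 1 (classification).** *Let $G$ be a nonzero ordered group interpreted in $M$ with parameters. The following are equivalent.*

- *(a) $G$ is a $\mathbb Z$-group.*
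- *(b) $[G:2G]=2$.*
- *(c) The only convex subgroups of $G$ definable in $M$ are $0$ and $G$.*
- *(d) $G$ is definably isomorphic to $M\langle u\rangle$ for some scale $u$.*

*In (d), the length of $u$ equals $\dim G$.*

**Theorem 2 (isomorphism criterion).** *Let $u$ be a scale of length $n$ with radices $b_i$, and let $v$ be another scale. Then $M\langle u\rangle$ and $M\langle v\rangle$ are definably isomorphic if and only if $v$ has length $n$ and*
$$v_i\in\operatorname{span}_{\mathbb Q}\{u_j: j\le i,\ b_i\preceq b_j\}\qquad(1\le i\le n).\tag{$*$}$$
*In that case they are the same subset of $R$, and the identity is the only definable isomorphism.*

When $M=\mathbb Z$, the only scale is $(1)$. Thus the theorem of [6] is the case $M=\mathbb Z$ of (a)$\Rightarrow$(d).

We can also drop all hypotheses on $G$. For a definable ordered group $H$, let $M\times_{\rm lex}H$ be the lexicographic product with $M$ dominant. For $0<h\in H$, the *carry extension* $H[h]$ is the set $M\times[0,h)$, ordered lexicographically, with
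$$(x,r)+(y,s)=\begin{cases}(x+y,\ r+s)&\text{if }r+s<h,\\(x+y+1,\ r+s-h)&\text{otherwise.}\end{cases}$$
A *tower* is an ordered group obtained from $0$ by finitely many operations $H\mapsto M\times_{\rm lex}H$ and $H\mapsto H[h]$. It is *pure* if it is obtained from $M$ by carry extensions alone.

**Theorem 3.** *Up to definable isomorphism, the ordered groups interpretable in $M$ with parameters are exactly the towers.*

**Corollary 4 (the exact range of rigidity).**

1. *Every $\mathbb Z$-group of dimension one interpreted in $M$ with parameters is definably isomorphic to $M$.*
2. *If $M$ is nonstandard and $n\ge2$, then $M$ interprets exactly $|M|$ $\mathbb Z$-groups of dimension $n$, up to definable isomorphism.*
3. *If $M$ has finite rank as an abelian group, none of the groups in (2) is even abstractly isomorphic to $M$.*

Following Enayat [3], a theory is *solid* if the following holds for all its models $M,M',M''$, with parameters allowed throughout. If $M$ interprets $M'$, $M'$ interprets $M''$, and there is an $M$-definable isomorphism $M\to M''$, then there is an $M$-definable isomorphism $M\to M'$. Visser proved that Peano arithmetic is solid; see [3].

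**Corollary 5.** *PrA is solid. In particular, models of PrA that are bi-interpretable with parameters are isomorphic. However, there are non-isomorphic countable models that are mutually interpretable with parameters.*

The classification also strengthens [6] within the standard model.

**Corollary 6 (families).** *Let $(G_p)_{p\in P}$ be a family of $\mathbb Z$-groups definable in $(\mathbb Z,+,<)$, with $G_p\subseteq\mathbb Z^r$. Then $P$ has a finite definable partition with the following property. On each part there are $n\le r$ and definable functions $x_i(p,g)$, $a_{ij}(p)$ such that the unique isomorphism $G_p\to\mathbb Z$ is*
$$g\mapsto\sum_{i=1}^n x_i(p,g)\,u_i(p),\qquad\text{where } u_1=1,\quad u_{i+1}(p)=\sum_{j\le i}a_{ij}(p)u_j(p).$$

## 2. Preliminaries

We use the following standard facts. For (F1)–(F3), see Cluckers [2].

**(F1)** Every $B$-definable set is a Boolean combination of congruences with standard moduli and inequalities $\ell(x)\ge c$, where $\ell$ is an integer linear form and $c\in\operatorname{dcl}(B)$. The theory has definable Skolem functions and eliminates imaginaries. Hence every interpreted structure is definably isomorphic to one whose domain is a definable subset of some $M^r$.

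**(F2)** The domain of a $B$-definable function splits into finitely many $B$-definable sets on each of which the function is $x\mapsto Lx+c$, with $L$ a rational matrix and $c$ a constant vector over $M\otimes\mathbb Q$. In one variable, these sets can be taken to be *progressions*, that is, intersections of intervals with residue classes.

**(F3)** The closure operator $\operatorname{dcl}=\operatorname{acl}$ has the exchange property. The resulting dimension is invariant under definable bijections and elementary extensions. For nonempty definable sets, $\dim(X\cup Y)=\max(\dim X,\dim Y)$ and $\dim(X\times Y)=\dim X+\dim Y$. Also $\dim M=1$, and $\dim X=0$ exactly when $X$ is finite.

**(F4)** Induction holds for definable subsets of $M_{\ge0}$. A nonempty bounded definable subset of $M^r$ has a greatest element in every definable linear order on it. Both statements transfer from $\mathbb Z$.

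**(F5)** An ordered group $G$ with least positive element $1$ is a $\mathbb Z$-group if and only if $G=kG+\mathbb Z\cdot1$ for all integers $k\ge1$. This is Presburger's axiomatization.

## 3. Carry extensions and numeration models

As a group, $H[h]$ is the quotient of $M\oplus\{a\in H:a\preceq h\}$ by $\mathbb Z(1,-h)$. The addition rule shows that $(y,s)-(x,r)$ has nonnegative first coordinate exactly when $(x,r)\le(y,s)$ lexicographically. So $H[h]$ is a definable ordered group, and hence so is every tower.

An *interval isomorphism* $\theta:[0,g]_G\to[0,h]_H$ is a definable increasing bijection such that
$$a+b=c\iff\theta a+\theta b=\theta c\qquad(a,b,c\in[0,g]).$$
It induces a definable isomorphism $G[g]\cong H[h]$. Indeed, a carry occurs exactly when $r\ge g-s$, and the remainder is then $r-(g-s)$. Both are computed within $[0,g]$.

Let $u$ be a scale. Induction on $i$ gives
$$u_{i+1}>0,\qquad u_{i+1}-b_iu_i\preceq u_i,\qquad u_{i+1}\asymp b_iu_i\qquad(i<n).\tag{1}$$
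In particular $u_1\ll\dots\ll u_n$. Put $G_i=M\langle u_1,\dots,u_i\rangle$.

**Lemma 7.** *For $i<n$, the map $(x,r)\mapsto xu_{i+1}+r$ is an isomorphism $G_i[u_{i+1}]\to G_{i+1}$. These maps identify $M\langle u\rangle$ with a pure tower. It is a $\mathbb Z$-group of dimension $n$.*

*Proof.* Let $W=\sum_{j\le i}O(b_j)u_j$. By (1),
$$W=\{g\in G_i:g\preceq u_{i+1}\}=\mathbb Zu_{i+1}+[0,u_{i+1})_{G_i}.$$
Since $G_{i+1}=Mu_{i+1}+W$, the map is onto. It is clearly additive and strictly increasing.

Iterating, each $g\in M\langle u\rangle$ has a unique expansion $g=\sum x_ju_j$ with $x_j\in M$ and
$$0\le\sum_{j\le i}x_ju_j<u_{i+1}\qquad(i<n).$$
The $x_j$ are the *digits* of $g$, and they are its coordinates in the tower. By (1), $0\le x_j<2b_j$ for $j<n$. Conversely, by (1) and induction on $i$, every tuple with $0\le x_j\le\lfloor b_j/2\rfloor$ for all $j<n$ is a digit string. Hence the dimension is $n$.

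The least positive element of $G=M\langle u\rangle\subseteq R$ is $1$. For $k\ge1$ we have $O(b_j)=kO(b_j)+\mathbb Z$, so $O(b_j)u_j\subseteq kG+\mathbb Zu_j$. The recursion for $u$ now gives $O(b_j)u_j\subseteq kG+\mathbb Z$, by induction on $j$. Thus $G=kG+\mathbb Z$, and (F5) applies. ∎

**Lemma 8.** *Every pure tower is definably isomorphic to a numeration model.*

*Proof.* By induction, it suffices to treat $H[h]$ with $H=M\langle u_1,\dots,u_n\rangle$. If $h$ is a standard integer, then $(x,r)\mapsto hx+r$ is a definable isomorphism $H[h]\to M$.

Otherwise let $j$ be greatest with $u_j\ll h$. We claim that $h\in G_j$ and that the identity is an interval isomorphism $[0,h]_H\to[0,h]_{G_j}$. This is trivial if $j=n$.

If $j<n$, then $h\preceq u_{j+1}$. By Lemma 7, the interval $[0,u_{j+1})$ is the same in $H$ and in $G_j$, with the same digits up to leading zeros. Finitely many of its translates by integer multiples of $u_{j+1}\in H\cap G_j$ cover $[0,h]$. This proves the claim.

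The leading digit of $h$ in $G_j$ is positive and nonstandard, and its $l$-th digit lies in $O(b_l)$ for $l<j$. So $(u_1,\dots,u_j,h)$ is a scale, and
$$H[h]\cong G_j[h]\cong M\langle u_1,\dots,u_j,h\rangle.\qquad∎$$

## 4. Lines in definable groups

By (F2), definable maps are piecewise affine for the addition of $M$. The next lemma says that a definable curve in a definable group is also piecewise affine for the addition of that group.

**Lemma 9 (linearization).** *Let $G\subseteq M^r$ be a $B$-definable abelian group and $\psi:M\to G$ a $B$-definable map. There are an integer $N\ge1$ and a finite partition of $M$ into $B$-definable intervals such that, on each interval $I$, the difference*
$$\psi(x+N)-\psi(x)\qquad(x,\ x+N\in I),$$
*computed in $G$, depends only on $x\bmod N$.*

*Proof.* We may assume that $B$ is finite and, passing to an elementary extension, that $M$ is $\aleph_1$-saturated. Define
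$$F:M^{r+1}\to M^r,\qquad F(y_0,\dots,y_r)=\psi(y_0)+\dots+\psi(y_r),$$
with the sum taken in $G$. By (F2), partition $M^{r+1}$ into finitely many $B$-definable sets $Y$ on which $F(y)=L_Yy+c_Y$ in the coordinates of $M^r$.

Each $L_Y$ has $r$ rows and $r+1$ columns, so its kernel contains a nonzero integer vector $v_Y$. Scale $v_Y$ so that its entries are divisible by all moduli in a quantifier-free definition of $Y$. Let $N_0>0$ be a common multiple of the nonzero entries of all the $v_Y$, and put
$$\delta(x)=\psi(x+N_0)-\psi(x).$$

*Claim: for every $x\in M$, the coordinates of $\delta(x)$ lie in $\operatorname{dcl}(B)$.*

This is clear if $x\in\operatorname{dcl}(B)$. Otherwise choose realizations $y_0,\dots,y_r$ of $\operatorname{tp}(x/B)$ that are independent over $B$. Let $Y$ be the piece containing $y=(y_0,\dots,y_r)$. Choose an integer multiple $v$ of $v_Y$ with $v_i=N_0$ for some $i$.

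By independence, $\ell(y)-c$ is nonstandard for every nonzero integer linear form $\ell$ and every $c\in\operatorname{dcl}(B)$. So $y$ and $y+v$ satisfy the same inequalities in the definition of $Y$. By the choice of $v_Y$, they also satisfy the same congruences. Hence $y+v\in Y$ and $F(y+v)=F(y)$. This means that
$$\delta(y_i)=-\sum_{j\ne i}\bigl(\psi(y_j+v_j)-\psi(y_j)\bigr).$$
Each coordinate of $\delta(y_i)$ therefore lies in both $\operatorname{dcl}(B,y_i)$ and $\operatorname{dcl}(B,(y_j)_{j\ne i})$. By exchange and independence, it lies in $\operatorname{dcl}(B)$. Since $x$ and $y_i$ have the same type over $B$, we get $\delta(x)=\delta(y_i)$. This proves the claim.

The image of $\delta$ is thus countable and definable, so it is finite by saturation. The fibres of $\delta$ are $B$-definable. By (F1), there are a multiple $N$ of $N_0$ and a finite partition of $M$ into $B$-definable intervals on each of which $\delta(x)$ depends only on $x\bmod N$. The lemma follows from
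$$\psi(x+N)-\psi(x)=\sum_{0\le j<N/N_0}\delta(x+jN_0).\qquad∎$$

For the rest of this section, $G\subseteq M^r$ is a definable ordered group. Let $c\in M_{>0}\cup\{\infty\}$, and read $[0,\infty]$ as $M_{\ge0}$. A *line of length $c$ and step $e\in G$* is a definable map $\lambda:[0,c]\to G$ with
$$\lambda(0)=0,\qquad\lambda(x+1)=\lambda(x)+e\quad(0\le x<c).$$
In Lemma 9, each map $t\mapsto\psi(x_0\pm Nt)-\psi(x_0)$ is a line as long as $x_0\pm Nt$ stays in one interval of the partition.

Every line extends to $O(c)$. If $c\in M$, put $\lambda(kc+x)=k\lambda(c)+\lambda(x)$ for $k\in\mathbb Z$ and $0\le x<c$. This extension is definable on each interval $[-Kc,Kc]$ with $K\in\mathbb N$. If $c=\infty$, put $\lambda(-x)=-\lambda(x)$; the extension is then definable on $M$.

In both cases the identity $\lambda(x+1)=\lambda(x)+e$ persists. By induction (F4), $\lambda$ is a homomorphism. It is strictly increasing if $e>0$, and zero if $e=0$.

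**Lemma 10 (division with remainder).** *Let $\lambda$ be a line of length $c$ and step $e>0$. Then $(x,s)\mapsto\lambda(x)+s$ is an isomorphism from the convex subgroup $O(c)\times[0,e)$ of $G[e]$ onto the convex hull of $\lambda(O(c))$ in $G$. It is definable on every closed bounded interval of this subgroup, and is definable everywhere if $c=\infty$.*

*Proof.* The map is additive and strictly increasing because $\lambda$ is, and $\lambda(1)=e$. Let $a$ lie in the convex hull. By (F4), there is a greatest $x$ with $\lambda(x)\le a$, and then $0\le a-\lambda(x)<e$. So the map is onto. Its definability follows from that of $\lambda$. ∎

**Lemma 11.** *If $G\ne0$, there is a line of length $\infty$ with step $e>0$ and cofinal image. Consequently, $G$ is definably isomorphic to $G[e]$.*

*Proof.* For sufficiently large $t\in M$, let $\psi(t)$ be the greatest element of $G\cap[-t,t]^r$ in the order of $G$. It exists by (F4). The map $\psi$ is nondecreasing and has cofinal image. Extend it by $0$ to $M$.

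By Lemma 9, for suitable $t_0$ and $N$, the map $\lambda(x)=\psi(t_0+Nx)-\psi(t_0)$ is a line of length $\infty$. Its image is cofinal, so its step is positive. Now apply Lemma 10. ∎

The next lemma is the analogue for bounded intervals.

**Lemma 12 (dichotomy).** *Suppose that $M$ is $\aleph_1$-saturated, and let $0<g\in G$. Put*
$$V=\{a\in G:a\preceq g\},\qquad V_0=\{a\in G:a\ll g\}.$$
*Then one of the following holds.*

- *(i) $V_0$ is definable, and $V=\mathbb Ze\oplus V_0$ for some $e>0$.*
- *(ii) There is a line $\lambda$ with positive step and nonstandard length $c\in M$ such that $\lambda(c)\asymp g$.*

*Proof.* By Hölder's theorem, there is an order-preserving homomorphism $\nu:V\to\mathbb R$ with kernel $V_0$ and $\nu(g)=1$.

Suppose that $\nu(V)=\frac1k\mathbb Z$ for some $k\ge1$. Then $V_0=\{a\in G:2k|a|<g\}$, and (i) holds for any $e$ with $\nu(e)=1/k$.

Otherwise $\nu(V)$ is dense, and saturation gives $\nu([0,g])=[0,1]$. Let $A$ be a finite set over which $G$ and $g$ are defined. For finite $B\supseteq A$, put
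$$S(B)=\{\nu(a):a\in[0,g]\text{ is definable over }B\}.$$
Since $S(A)$ is countable, some element of $[0,g]$ has its $\nu$-value outside $S(A)$. Adjoin its coordinates to $A$ one at a time. At some stage we obtain a finite $B\supseteq A$ and an $x\in M$ with $S(B\cup\{x\})\ne S(B)$.

Thus there is a $B$-definable map $\psi:M\to[0,g]$ with $\nu(\psi(x))\notin S(B)$. In particular, $x\notin\operatorname{dcl}(B)$.

Apply Lemma 9 to $\psi$, and let $I$ be the interval containing $x$. The set $\{y\in I:y\equiv x\bmod N\}$ is nonempty and $B$-definable, so it contains some $x_0\in\operatorname{dcl}(B)$. Write $x=x_0\pm Nc$ with $c\ge0$. Then $c$ is nonstandard, since $x\notin\operatorname{dcl}(B)$. The map
$$\lambda(t)=\psi(x_0\pm Nt)-\psi(x_0)\qquad(0\le t\le c)$$
is a line with values in $[-g,g]$.

Since $\nu(\psi(x_0))\in S(B)$, we have $\nu(\lambda(c))\ne0$, that is, $\lambda(c)\asymp g$. Replacing $\lambda$ by $-\lambda$ if necessary gives (ii). ∎

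## 5. Proofs of Theorems 1 and 3

Call a definable ordered group *definably archimedean* if it is nonzero and satisfies condition (c) of Theorem 1.

**Proposition 13.** *Every definable ordered group $G$ is definably isomorphic to a tower. If $G$ is definably archimedean, the tower can be chosen pure.*

*Proof.* We first reduce to the case where $M$ is $\aleph_1$-saturated. Being definably archimedean is expressed by a scheme of first-order sentences, so it passes to elementary extensions. Towers built by a fixed sequence of operations form a definable family, parametrized by the elements $h$ used in the carry extensions. Hence it is a first-order statement that some instance of a given formula defines an isomorphism from $G$ to some member of this family. The conclusion therefore descends from an elementary extension to $M$.

Assume then that $M$ is $\aleph_1$-saturated. We prove two statements by simultaneous induction on $d\ge0$.

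- $(\mathrm G_d)$ Every definable ordered group $G$ with $\dim G\le d$ is definably isomorphic to a tower.
- $(\mathrm I_d)$ If $G$ is any definable ordered group, $0<g\in G$ and $\dim[0,g]\le d$, then there is an interval isomorphism from $[0,g]$ onto an interval $[0,h]$ of a tower.

Both statements include the assertion that the tower can be chosen pure when $G$ is definably archimedean. The statement $(\mathrm I_{-1})$ is vacuous.

*Step 1: $(\mathrm I_{d-1})$ implies $(\mathrm G_d)$.* The zero group is a tower, so let $G\ne0$. By Lemma 11, $G\cong G[e]$ for some $e>0$. The domain of $G[e]$ is $M\times[0,e)$, so $\dim[0,e]\le d-1$.

By $(\mathrm I_{d-1})$, the interval $[0,e]_G$ is isomorphic to an interval $[0,h]$ of a tower $H$. Hence $G\cong H[h]$. If $G$ is definably archimedean, we may take $H$ pure, and then $H[h]$ is pure.

*Step 2: $(\mathrm G_d)$ and $(\mathrm I_{d-1})$ imply $(\mathrm I_d)$.* Apply Lemma 12 to $g$.

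In case (i), $V_0\subseteq[-g,g]$, so $\dim V_0\le d$. By $(\mathrm G_d)$, there is a definable isomorphism $\theta$ from $V_0$ onto a tower $H$. The map $ke+a\mapsto(k,\theta a)$ is an isomorphism from $V$ onto the convex subgroup $\mathbb Z\times H$ of $M\times_{\rm lex}H$. Its restriction to $[0,g]$ is definable, because only finitely many $k$ occur there. This is the required interval isomorphism. If $G$ is definably archimedean, then $V_0=0$ and the tower is $M$, which is pure.

In case (ii), let $e$ be the step of $\lambda$. By Lemma 10, $[0,c)\times[0,e)$ injects definably into $[0,\lambda(c)]$. The latter interval is covered by finitely many translates of $[0,g]$, so its dimension is at most $d$. Since $[0,c)$ is infinite, $\dim[0,e]\le d-1$.

By $(\mathrm I_{d-1})$, we have $G[e]\cong H[h]$ for a tower $H$, which may be taken pure if $G$ is definably archimedean. The convex hull of $\lambda(O(c))$ is $V$, which contains $[0,g]$. Lemma 10 therefore gives an interval isomorphism from $[0,g]$ onto an interval of $G[e]\cong H[h]$. ∎

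Since towers are definable ordered groups, Proposition 13 proves **Theorem 3**.

**Proof of Theorem 1.** The implication (a)$\Rightarrow$(b) is immediate. Proposition 13 and Lemma 8 give (c)$\Rightarrow$(d). Lemma 7 gives (d)$\Rightarrow$(a) and the statement about dimension.

It remains to prove (b)$\Rightarrow$(c). Induction on the construction shows that every nonzero tower has a least positive element. By Theorem 3, no nonzero interpretable ordered group is $2$-divisible.

Suppose that $H$ is a definable convex subgroup with $0\ne H\ne G$. Both $H$ and $Q=G/H$ are nonzero interpretable ordered groups. Since $Q$ is torsion-free, $H\cap2G=2H$. Therefore
$$[G:2G]=[H:2H]\,[Q:2Q]\ge4,$$
contrary to (b). ∎

## 6. Proof of Theorem 2

Let $c_i$ be the radices of $v$. We begin with two observations.

**(A)** The map $x\mapsto xu_j$ from $O(b_j)$ to $M\langle u\rangle$ is definable on every interval $[-Kb_j,Kb_j]$ if $j<n$, and on all of $M$ if $j=n$.

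Indeed, for $0\le x\le\lfloor b_j/2\rfloor$ (for all $x$, if $j=n$), the element $xu_j$ has digit $x$ in position $j$ and zeros elsewhere. So the map is the extension of a line.

**(B)** Suppose that $v$ has length $n$ and $v_i=\sum_jq_{ij}u_j$ with $q_{ij}\in\mathbb Q$. Then $(q_{ij})$ is lower triangular with nonzero diagonal, and $c_i\asymp b_i$ for all $i$.

Indeed, let $\sigma(i)$ be the greatest $j$ with $q_{ij}\ne0$. Then $v_i\asymp u_{\sigma(i)}$. Since $v_1\ll\dots\ll v_n$, the map $\sigma$ is strictly increasing, and so is the identity. Thus $v_i\asymp u_i$, and (1) gives $c_i\asymp b_i$.

*Necessity.* Let $f:M\langle v\rangle\to M\langle u\rangle$ be a definable isomorphism. Comparing dimensions shows that $v$ has length $n$.

We first show that $f$ is the identity as a map between subsets of $R$. Read the formulas defining the two towers and $f$ in the elementary extension $(R,+,<)$ of $M$. By Euclidean division in $R$, the evaluation maps
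$$(x_i)\mapsto\sum x_iv_i,\qquad(x_i)\mapsto\sum x_iu_i$$
are isomorphisms from the two extended towers onto $(R,+,<)$. So $f$ extends to an automorphism of $(R,+,<)$ that is definable in the ring $R$. This automorphism fixes $1$. By induction in $R$, it is the identity. This proves the last sentence of the theorem.

Fix $i$. Put $c=\lfloor c_i/2\rfloor$ if $i<n$, and $c=\infty$ if $i=n$. By (A) for $v$ and the definability of $f$, the vector $d(x)$ of $u$-digits of $xv_i$ is a definable function of $x\in[0,c]$.

By (F2), $d$ is affine on each of finitely many progressions covering $[0,c]$. One of them has the form $\{x_0+Nt:0\le t\le c'\}$ with $c'\asymp c$, where $c'=\infty$ if $c=\infty$. On this progression,
$$d(x_0+Nt)=d(x_0)+tw$$
for some $w\in\mathbb Z^n$. Evaluating the digit strings at $t=0$ and $t=1$ gives
$$Nv_i=\sum_jw_ju_j.$$

For $j<n$, the $j$-th digit always lies in $[0,2b_j)$. Hence $w_j\ne0$ implies $c'\le2b_j$, and so $c_i\preceq b_j$. For $j=n$, the relation $c_i\preceq b_n$ is automatic. Together with (B), this proves $(*)$.

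*Sufficiency.* Assume $(*)$, and write $v_i=\sum_jq_{ij}u_j$ accordingly. By (B), $q_{ii}\ne0$ and $c_i\asymp b_i$. The relation "$j\le i$ and $b_i\preceq b_j$" is transitive. Solving the triangular system therefore shows that $(*)$ also holds with $u$ and $v$ exchanged.

Choose an integer $N\ge1$ such that all $Nq_{ij}$ are integers. Since $M\langle v\rangle$ is a $\mathbb Z$-group, each of its elements is uniquely $g=Ng'+k$ with $g'\in M\langle v\rangle$ and $0\le k<N$. Let $x_i$ be the $v$-digits of $g'$. Then
$$g=k+\sum_jy_ju_j,\qquad y_j=\sum_iNq_{ij}x_i.$$
Here $k$ and the $y_j$ are definable functions of the $v$-digits of $g$.

For $j<n$, the sum defining $y_j$ involves only indices $i$ with $c_i\preceq b_j$. So $|y_j|\le Kb_j$ for some $K\in\mathbb N$ independent of $g$. It follows that $g\in M\langle u\rangle$. By (A), the inclusion $M\langle v\rangle\subseteq M\langle u\rangle$ is definable. By symmetry, it is onto. ∎

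**Examples.** In dimension two, Theorem 2 says that $M\langle1,a\rangle$ and $M\langle1,b\rangle$ are definably isomorphic exactly when $b\in\mathbb Qa$.

In dimension three, ordinary mixed-radix systems no longer suffice. For positive nonstandard $a$, the model $M\langle1,a,a^2+1\rangle$ is not definably isomorphic to any $M\langle1,c,cd\rangle$. Otherwise Theorem 2 would give rationals $\alpha,\beta,\gamma$ with $a=\alpha c+\beta$ and $a^2+1=\gamma cd$. Since $\beta^2+1\ne0$, clearing denominators would show that the nonstandard element $c$ divides a nonzero standard integer in $R$.

## 7. Proofs of the corollaries

**Proof of Corollary 4.** (1) The only scale of length one is $(1)$, so this follows from Theorem 1.

(2) There are at most $|M|$ definable structures. For the lower bound, consider the scales $(1,a,\dots,a^{n-1})$, where $a\in M$ is positive and nonstandard. By Theorem 2, if $a$ and $b$ give definably isomorphic models, then $b^{n-1}\in\mathbb Qa^{n-1}$.

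Each isomorphism class therefore arises from only countably many $a$, which settles the case of uncountable $M$. For distinct $k,l\in\mathbb N$, the ratio $(a+k)^{n-1}/(a+l)^{n-1}$ is infinitely close to $1$ but different from $1$, so it is not rational. Thus there are always infinitely many classes, which settles the countable case.

(3) Since $u_1\ll\dots\ll u_n$, the sum
$$\mathbb Zu_1+\dots+\mathbb Zu_{n-1}+Mu_n\subseteq M\langle u\rangle$$
is direct. Hence $\operatorname{rank}M\langle u\rangle\ge\operatorname{rank}M+n-1$. ∎

**Proof of Corollary 5.** Let $M,M',M''$ be as in the definition of solidity. Lemma 11, applied inside $M'$, gives an $M'$-definable injection $M'\to M''$. This injection is also $M$-definable. Computing dimensions in $M$, we get
$$1\le\dim M'\le\dim M''=\dim M=1.$$
By Corollary 4(1), $M'$ is $M$-definably isomorphic to $M$.

For the last assertion, let $L$ be a linear order. Let $\mathbb Q^{(L)}$ be the group of finitely supported functions $L\to\mathbb Q$, ordered by the sign of the value at the greatest point of the support. By (F5),
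$$M_L=\mathbb Q^{(L)}\times_{\rm lex}\mathbb Z$$
is a $\mathbb Z$-group. Its nonstandard archimedean classes have order type $L$.

Let $I$ be an initial segment of $L$ with a greatest element, and let $b\in M_L$ be the basis vector at that element. Then $O(b)=M_I$. Forming the carry extension inside $M_L$, we obtain
$$M_L[b]\cong(M_L\oplus M_I)/\mathbb Z(1,-b)\cong\mathbb Q^{(L)}\times_{\rm lex}M_I\cong M_{I+L}.$$
So $M_L$ interprets $M_{I+L}$.

Let $\eta$ be the order type of $\mathbb Q$, and put $I=1+\eta+1$ and $J=1+\eta+2$. Consider the $\omega$-indexed sums
$$L=J+I+J+I+\cdots,\qquad L'=I+J+I+J+\cdots.$$
Then $I$ is an initial segment of $L$, and $I+L=L'$. Likewise, $J=I+1$ is an initial segment of $L'$, and $J+L'=L$. So $M_L$ and $M_{L'}$ interpret each other.

The first maximal finite convex subset with more than one point has three points in $L$ and two points in $L'$. Hence $L\not\cong L'$, and so $M_L\not\cong M_{L'}$. ∎

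**Proof of Corollary 6.** The statement that every $G_p$ is an ordered group with $[G_p:2G_p]=2$ is first-order. It therefore holds in every $\mathbb Z$-group $M$, for all $p\in P(M)$.

For $n\le r$ and a formula $\theta$, let $P_{n,\theta}$ be the set of $p$ for which some instance of $\theta$ defines an isomorphism from $G_p$ onto some pure tower $M[h_1]\cdots[h_{n-1}]$. These sets are definable without parameters. By Theorem 1 and Lemma 7, they cover $P$ in every model. By compactness, finitely many of them cover $P$, and we refine this cover to a partition.

Now work in $\mathbb Z$. On each part, definable Skolem functions choose the parameters of $\theta$ and the tuples $h_i$ as definable functions of $p$. Let $a_{ij}(p)$ be the digits of $h_i$, and let $x_i(p,g)$ be the digits of the image of $g$. By Euclidean division, $(x_i)\mapsto\sum x_iu_i(p)$ is an isomorphism from $\mathbb Z[h_1]\cdots[h_{n-1}]$ onto $\mathbb Z$. Composing gives the stated formula. The isomorphism is unique because $(\mathbb Z,+,<)$ has no nontrivial automorphism. ∎
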